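# A short proof that the Cremona groups are topologically simple

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanc and Zimmermann proved that the Cremona groups over infinite fields are topologically simple. We deduce this from two explicit formulas. The first writes any birational map that is tangent to the identity at a point as a limit of commutators with conjugates of any given nontrivial element. The second shows that such maps are dense in dimension at least two. The proof does not use the simplicity of $\mathrm{PSL}_{n+1}$, and it gives more: for every nontrivial conjugacy class $C$, the set $CC^{-1}$ is already dense.

## 1. Introduction

Let $k$ be an infinite field, and let $G=\mathrm{Bir}_k(\mathbb P^n)=\mathrm{Bir}_k(\mathbb A^n)$ be the Cremona group. It carries the Zariski topology of Demazure and Serre [De, Se]. When $k$ is a local field (locally compact and nondiscrete), it also carries the Euclidean topology of Blanc and Furter [BF]. We give a new proof of all three theorems of [BZ].

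**Theorem 1 (Blanc–Zimmermann).**

* **(a)** For $n\ge1$, the only Zariski closed normal subgroups of $G$ are $\{1\}$ and $G$.
* **(b)** For $n\ge2$ and $k$ local, the same holds in the Euclidean topology.
* **(c)** For $n\ge2$, any two elements of $G$ are the values at $0$ and $1$ of a family over $\mathbb A^1$ defined over $k$. The group $G$ is Zariski connected for $n\ge1$. It is path-connected in the Euclidean topology for $n\ge2$ and $k=\mathbb R$ or $\mathbb C$.

**Previous work.** Over algebraically closed fields, Blanc [Bl] proved (a) for $n=2$, answering a question of Mumford, and proved Zariski connectedness for all $n$. The simplest proof of Theorem 1 that I know is the original one in [BZ], which is also followed in Déserti's monograph [Ds, §3.4]. Given a closed normal subgroup $N\neq\{1\}$, it has four stages:

1. Construct a commutator in $N$ that has a fixed point with nontrivial derivative, and degenerate it to a nontrivial element of $N\cap\mathrm{PGL}_{n+1}(k)$.
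2. Invoke the simplicity of $\mathrm{PSL}_{n+1}(k)$.
3. Pass from $\mathrm{PSL}_{n+1}(k)$ to $\mathrm{PGL}_{n+1}(k)$ by a monomial conjugation.
4. Degenerate again to show that the normal closure of $\mathrm{PGL}_{n+1}(k)$ is dense.

Part (c) then needs a separate argument, using a parametrisation of $\mathrm{SL}_{n+1}(k)$ by an affine space and an auxiliary quadratic map with two fixed points.

**What is new.** We keep one tool from [BZ], the rescaling of a map at a fixed point, and reprove it as Lemma 1. The four stages and the separate argument for (c) are replaced by formulas (1) and (2) below. The only fact used about linear groups is Gaussian elimination. We also obtain the following stronger statement, which to my knowledge is new.

**Theorem 2.** Let $n\ge2$, and let $C\ne\{1\}$ be a conjugacy class of $G$. Then $CC^{-1}=\{vw^{-1}:v,w\in C\}$ is dense in $G$ for the Zariski topology. If $k$ is local, it is also dense for the Euclidean topology.

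## 2. Definitions

A birational map $g$ of $\mathbb A^n$ is a *local isomorphism* at $p$ if $g$ is defined at $p$ and $g^{-1}$ is defined at $g(p)$. Such points form a dense open set. Since $k$ is infinite, every dense open subset of $\mathbb A^n$ has a $k$-point.

Two maps are *tangent at* $p\in k^n$ if both are local isomorphisms at $p$, with the same value and the same derivative there. Put
$$T=\{g\in G:\ g\text{ is tangent to the identity at some point of }k^n\}.$$

A *family* over a $k$-variety $A$, also called a $k$-morphism $A\to\mathrm{Bir}$, is a birational map $(a,x)\mapsto(a,\rho_a(x))$ of $A\times\mathbb A^n$, defined over $k$, that restricts to an isomorphism between two open sets surjecting onto $A$. Using $\mathbb P^n$ in place of $\mathbb A^n$ gives the same notion.

We call a family over $\mathbb A^1$ a *path*. Constants are paths, and if $\rho_t$ and $\eta_t$ are paths, then so are $\rho_t^{-1}$, $\rho_{t^2}$ and $\rho_t\eta_t$. For the product, note that two open sets meeting every fibre have an intersection meeting every fibre, because the fibres are irreducible.

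The *Zariski topology* is the finest topology on $G$ for which every family gives a continuous map on $A(k)$, with its Zariski topology.

For $k$ local, let $H_d$ be the set of tuples $[P_0:\dots:P_n]$ of forms of degree $d$ over $k$, common factors allowed, that define a birational map of $\mathbb P^n$. Give $H_d$ its usual topology as a subset of a projective space over $k$. The *Euclidean topology* is the finest topology on $G$ for which all the maps $H_d\to G$ are continuous [BF, §5].

A path gives a continuous map $k\to G$ in the Euclidean topology as well. Indeed, write it as $[P_0:\dots:P_n]$, where the $P_i\in k[t][x_0,\dots,x_n]$ are homogeneous of degree $d$ in $x$ and have no common factor. No specialisation $t=a$ kills all the $P_i$, so the specialised tuple represents $\rho_a$. Thus the path lifts to a continuous map $k\to H_d$.

From now on, closures are taken in either topology. In both cases $0$ lies in the closure of $k^*$ in $k$, so for every subset $S\subset G$:

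$$\text{if $\rho$ is a path and $\rho_t\in S$ for all $t\in k^*$, then $\rho_0\in\overline S$.}\tag{$*$}$$

## 3. The proof

For $t\neq0$, write $\sigma_t(x)=tx$.

**Lemma 1.** *If $u\in G$ is a local isomorphism at $0$ and fixes $0$, then $u^{[t]}=\sigma_t^{-1}u\sigma_t$ extends to a path whose value $u^{[0]}$ is the derivative of $u$ at $0$.*

*Proof.* Each coordinate of $u$ is a quotient of polynomials $P/Q$ with $P(0)=0$ and $Q(0)=1$. The corresponding coordinate of $u^{[t]}$ is the quotient of the polynomial $P(tx)/t$ by $Q(tx)$. At $t=0$, this is the linear part of $P$.

The map $(t,x)\mapsto(t,u^{[t]}(x))$ is defined along the line $x=0$ and fixes it pointwise. The same holds for its inverse, which is built in the same way from $u^{-1}$. So it is a local isomorphism along this line, which meets every fibre. ∎

**Lemma 2.** *For $n\ge1$ and every conjugacy class $C\neq\{1\}$, we have $T\subset\overline{CC^{-1}}$.*

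*Proof.* Let $\iota(x)=(1/x_1,\dots,1/x_n)$, so that $\iota^2=1$ and $\sigma_t\iota=\iota\sigma_t^{-1}$.

We first find an element of $C$ that sends $0$ to $(\infty,\dots,\infty)$. Any $f\in C$ is a local isomorphism at some $k$-point that it moves. After an affine conjugation, this point is $0$ and its image is $(1,\dots,1)$. Let $c(x)=\big(x_i/(1-x_i)\big)_i$. Then $c$ is a local isomorphism at $0$ fixing $0$, and $\iota c=\big((1-x_i)/x_i\big)_i$ is a local isomorphism at $(1,\dots,1)$ with value $0$. Hence $u=\iota cfc^{-1}$ satisfies the hypothesis of Lemma 1, and $\iota u\in C$.

For $t\ne0$, the class $C$ therefore contains
$$w_t=\sigma_t(\iota u)\sigma_t^{-1}=\iota u^{[t]}\,\sigma_{t^2}^{-1}.$$
If $g$ is tangent to the identity at $0$, this gives
$$g\,w_t\,g^{-1}w_t^{-1}\;=\;g\cdot\big(\iota u^{[t]}\big)\,\big(g^{[t^2]}\big)^{-1}\,\big(\iota u^{[t]}\big)^{-1}.\tag{1}$$
The left side lies in $CC^{-1}$. By Lemma 1 the right side is a path, and its value at $t=0$ is $g$, because $g^{[0]}=1$. So $g\in\overline{CC^{-1}}$ by $(*)$. For a map tangent to the identity at another point, conjugate the path by a translation. ∎

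**Lemma 3.** *For $n\geq2$ and every $g\in G$, there is a path $\rho$ with $\rho_0=g$ and $\rho_t\in T$ for all $t\in k^*$.*

*Proof.* Call an affine automorphism $e$ *elementary* if it changes only one coordinate, say $x_i\mapsto\lambda x_i+\ell$, where $\lambda\in k^*$ and $\ell$ is an affine function of the other coordinates. Given such an $e$ and a point $q\in k^n$, choose $j\ne i$ and put
$$h_t(x)=\frac{z\,x+t\,e(x)}{z+t},\qquad\text{where } z=(x_j-q_j)^2.\tag{2}$$
This map changes only $x_i$, replacing it by $\big((z+\lambda t)x_i+t\ell\big)/(z+t)$. So it defines an automorphism of the open set $(z+t)(z+\lambda t)\ne0$ of $\mathbb A^1\times\mathbb A^n$, which meets every fibre. Thus $h$ is a path, and $h_0=1$. For $t\ne0$, the map $h_t$ is tangent to $e$ at $q$, since $z$ vanishes there to order two.

Now choose $p\in k^n$ at which $g$ is a local isomorphism, and an affine automorphism $a$ such that $ag$ is tangent to the identity at $p$. By Gaussian elimination, $a=e_r\cdots e_1$ with each $e_m$ elementary. Let $h^{(m)}$ be the path (2) for the map $e_m$ and the point $e_{m-1}\cdots e_1g(p)$, and put
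$$\rho_t=h^{(r)}_t\cdots h^{(1)}_t\,g.$$
Then $\rho_0=g$. For $t\ne0$, the chain rule shows that $\rho_t$ is tangent at $p$ to $ag$, hence to the identity. ∎

**Proof of Theorem 2.** Lemma 3 and $(*)$ give $G=\overline T$, and Lemma 2 gives $\overline T\subset\overline{CC^{-1}}$. ∎

**Proof of Theorem 1 for $n\ge2$.** A nontrivial normal subgroup contains $CC^{-1}$ for some class $C\ne\{1\}$, so it is dense. This proves (a) and (b).

For (c), let $f,g\in G$, and take the path $\rho$ of Lemma 3 with $\rho_0=fg^{-1}$. Since $\rho_1\in T$, Lemma 1, applied with the point of tangency as origin, gives a path $\eta$ with $\eta_0=1$ and $\eta_1=\rho_1$. The path $\rho_t\eta_t^{-1}g$ equals $f$ at $0$ and $g$ at $1$. The connectedness statements follow because paths are continuous, $k$ is Zariski connected, and $\mathbb R$ and $\mathbb C$ contain $[0,1]$. ∎

**Proof of Theorem 1 for $n=1$.** Here $G=\mathrm{PGL}_2(k)$. By Lemma 2, a Zariski closed normal subgroup $N\ne\{1\}$ contains all the maps $x/(1+ax)$, and hence their conjugates $x+a$ by $\iota$. By Gaussian elimination these generate $\mathrm{PSL}_2(k)$, so $\sigma_t\in N$ whenever $t$ is a square. The Zariski closed set $\{t\in k^*:\sigma_t\in N\}$ is thus infinite, so it is all of $k^*$. Since $\mathrm{PSL}_2(k)$ and the $\sigma_t$ generate $G$, we get $N=G$.

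Finally, two invertible matrices $M_0,M_1$ are joined by the family $(1-t)M_0+tM_1$, over the open subset of $\mathbb A^1$ where the determinant is nonzero. The $k$-points of this subset form a connected space, so $G$ is Zariski connected. ∎

## 4. Remarks

**Two factors are needed in Theorem 2.** The class of an involution is not dense, since it lies in the proper closed subset $\{g:g^2=1\}$. This subset is Zariski closed because, in any family, the parameters with $\rho_a^2\neq1$ form the projection of an open subset of $A\times\mathbb A^n$. It is Euclidean closed because $G$ is a Hausdorff topological group in that topology [BF, Theorem 3].

**Origin of the ideas.** Lemma 1 is an algebraic form of Alexander's trick. It is the construction of [BZ, §3.1], and a version along a hypersurface appears in [Bl, §3.2]. Both papers also begin with a point moved by $f$ and take a commutator, which they degenerate in order to reach a subgroup whose normal subgroups are known.

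Formula (1) instead reaches the prescribed element $g$ directly. It is modelled on the displacement argument for groups of homeomorphisms (see Epstein [Ep]), with tangency to the identity playing the role of being the identity on an open set. In formula (2), the weight $t/(z+t)$ plays the role of a bump function. The principle that a normal subgroup absorbs the elements it contracts is familiar for locally compact groups; see [CRW]. No result from these sources is used in the proof.
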